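\documentclass[11pt]{amsart}
\usepackage{url,cite,hyperref,amsmath,amsthm,amssymb}
\usepackage[margin=1.25in]{geometry}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\GL}{\operatorname{GL}}
\numberwithin{equation}{section}

\title[Central products that are not Hilbert-Schmidt stable]{Residually finite central products that are not Hilbert-Schmidt stable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of Eckhardt's theorem that a finitely generated, residually finite, nilpotent-by-cyclic group need not be Hilbert-Schmidt (HS) stable, or even operator-HS-stable. Our examples are central products of two groups of triangular matrices. The obstruction comes from a determinant and the almost homomorphisms come from finite quotients of one factor, so neither character theory nor the Tikuisis-White-Winter theorem is needed. The same argument lowers the nilpotency class from 3 to the optimal value 2, and yields finitely presented examples without any computation with relators.
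\end{abstract}

\maketitle

\section{Introduction}

The first residually finite amenable groups that fail to be Hilbert-Schmidt stable were found by Eckhardt \cite{Eck25}. This note gives a short proof of his existence theorems, including their operator norm form.

Write $\tr$ for the normalized trace of a complex matrix, $\|\cdot\|_\infty$ for the operator norm, and $\|X\|_2=\tr(X^*X)^{1/2}$. Thus $|\tr X|\le\|X\|_2\le\|X\|_\infty$. A sequence of maps $\pi_k:G\to U(n_k)$ is an \textbf{almost homomorphism} for one of these norms if $\pi_k(g)\pi_k(h)-\pi_k(gh)$ tends to $0$ in that norm for all $g,h\in G$. Call it \textbf{perturbable} if there are homomorphisms $\sigma_k:G\to U(n_k)$ with $\|\pi_k(g)-\sigma_k(g)\|_2\to0$ for all $g\in G$. The group $G$ is \textbf{HS-stable} if all its $\|\cdot\|_2$-almost homomorphisms are perturbable, and \textbf{operator-HS-stable} if all its $\|\cdot\|_\infty$-almost homomorphisms are. The first property implies the second.

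The main theorem of \cite{Eck25}, Theorem A there, is the case $c=3$ of the following.

\begin{thmx}\label{thm:A}
For every $c\ge2$ there are infinitely many pairwise non-isomorphic groups $N\rtimes\Z$, with $N$ nilpotent of class exactly $c$, that are finitely generated and residually finite but neither HS-stable nor operator-HS-stable.
\end{thmx}

The case $c=2$ appears to be new. One cannot go lower, since Yaari \cite{Yaa25} proved that every finitely generated group $N\rtimes\Z$ with $N$ abelian is HS-stable.

\textbf{Local HS-stability} \cite{FGS} is the weakening of HS-stability in which the maps $\sigma_k$ need only satisfy each equation $\sigma_k(gh)=\sigma_k(g)\sigma_k(h)$ for all large $k$. A different choice of parameters in our construction gives the second theorem of \cite{Eck25}.

\begin{thmx}\label{thm:B}
The group $\GL(5,\Q)$ contains infinitely many pairwise non-isomorphic subgroups that are finitely presented, solvable and residually finite, but neither locally HS-stable nor operator-HS-stable.
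\end{thmx}

The obstruction also applies to Eckhardt's infinitely generated examples, and so we recover his third theorem. Throughout, $p$ is a prime and $R=\Z[1/p]$.

\begin{thmx}\label{thm:C}
Let $\alpha(x,y)=(x+y,y)$ on $R^2$. The group $G_p=R^2\rtimes_\alpha\Z$ is residually finite and not operator-HS-stable. The dual automorphism $\widehat\alpha$ has dense periodic points, but its finitely supported invariant probability measures are not weak*-dense among all its invariant probability measures.
\end{thmx}

The proof in \cite{Eck25} classifies the finite-dimensional irreducible representations of $G_p$, computes their traces, and studies convex combinations of these to find a trace that they do not approximate. After $G_p$ is embedded in a finitely generated group, the criterion of Hadwin and Shulman \cite{HS18}, or a F{\o}lner construction, turns this trace into a failure of HS-stability. The operator norm statement rests on the Tikuisis-White-Winter theorem \cite{TWW17}, and the possibility of avoiding that theorem is raised in \cite[Remark 2.16]{Eck25}. We know of no other proof; the recent application by Lubotzky and Salomon \cite[Section 3]{LS26} follows the same route. Our proofs of Theorems \ref{thm:A} and \ref{thm:C} use only linear algebra. For Theorem \ref{thm:B} we quote the finite presentability of Abels' group \cite{Abe79}. So does \cite{Eck25}, but there Abels' argument must also be extended to a larger group.

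Here is the strategy. Take a triangular group $A$ with center $R$, and glue on an integer unitriangular group $B$ by identifying its center with $\Z\subset R$. Some $b\in B$ is conjugate to each of its translates by $\Z$. In a finite-dimensional representation $\Z$ and $R$ have the same image, so $b$ becomes conjugate to its translate by $1/p$. On the other hand, $A$ has representations in which the central element $1/p$ acts as a scalar close to $e^{2\pi i/p}$. They are almost trivial on the generator of $\Z$, so sending $B$ to the identity almost respects the gluing. The resulting maps give $b$ and its translate different traces.

What we add is the central product, which makes these two halves fit together; the ingredients have precedents. Playing $\Z$ against $\Z[1/p]$ by means of a Heisenberg relation, inside groups like those of Hall \cite{Hal61} and Abels, is Eckhardt's idea. The same pair of groups lies behind the failure of permutation stability for Abels' group \cite{BLT19}. The determinant argument is classical, and the relevance of separating conjugacy classes is noted in \cite{HS18}. Our representations of $A$ are a simple instance of those used by Carri\'on, Dadarlat and Eckhardt \cite[Section 2]{CDE13} to show that central quotients of residually finite groups are MF. Projective representations have served as witnesses to instability since Voiculescu \cite{Voi83}; see \cite{Gle22} for the operator norm and \cite{ISW20,Dog23} for the HS norm in the presence of property (T).

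\section{Examples}

We write $[g,h]=ghg^{-1}h^{-1}$. If $q\geq 1$ is prime to $p$ then $R/qR=\Z/q\Z$, and these quotients separate the points of $R$. One lemma supplies the obstruction for all three theorems.

\begin{lemma}\label{lem:key}
Let $z$ be a homomorphism from $(R,+)$ to the center of a group $G$ such that every $z(x)$ is a commutator in $G$. Let $t,b\in G$ satisfy $[t,b]=z(1)$.
\begin{enumerate}
\item For every homomorphism $\sigma:G\to U(n)$ and every $x\in R$, the matrices $\sigma(b)$ and $\sigma(z(x)b)$ are conjugate in $U(n)$.
\item Put $b'=z(1/p)b$. If maps $\pi_k:G\to U(n_k)$ satisfy $\pi_k(b)=1$ and $\pi_k(b')=\lambda_k1$ for scalars $\lambda_k\to e^{2\pi i/p}$, then $(\pi_k)$ is not perturbable.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $y\in R$ and let $\lambda$ be an eigenvalue of $\sigma(z(y))$, with eigenspace $V$. Since $z(y)$ is central, $V$ is $G$-invariant. Since $z(y)$ is a commutator, its determinant $\lambda^{\dim V}$ on $V$ equals $1$. Hence $\sigma(z(y))^{n!}=1$. So $\sigma\circ z$ is trivial on $n!R=qR$, where $q$ is the largest divisor of $n!$ prime to $p$. Choose an integer $j\in x+qR$. Then
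\[
\sigma(z(x)b)=\sigma(z(j)b)=\sigma(t^jbt^{-j}).
\]

(2) Any homomorphism $\sigma_k:G\to U(n_k)$ has $\tr\sigma_k(b)=\tr\sigma_k(b')$ by (1). Therefore
\[
\|\pi_k(b)-\sigma_k(b)\|_2+\|\pi_k(b')-\sigma_k(b')\|_2\ \ge\ |\tr\pi_k(b)-\tr\pi_k(b')|=|1-\lambda_k|,
\]
and the right side has a positive limit.
\end{proof}

\subsection{Infinitely generated examples}

This subsection is not needed for Theorems \ref{thm:A} and \ref{thm:B}.

\begin{proof}[Proof of Theorem \ref{thm:C}]
The product in $G_p$ is
\[
(x,y,m)(x',y',m')=(x+x'+my',\,y+y',\,m+m').
\]
Reducing all three coordinates modulo integers prime to $p$ shows that $G_p$ is residually finite. Put $t=(0,0,1)$ and $b=(0,1,0)$. The elements $z(x)=(x,0,0)=[t,(0,x,0)]$ are central, so Lemma \ref{lem:key} applies. For $k\geq1$ the formula
\[
(\pi_k(x,y,m)f)(j)=e^{2\pi i(x+jy)}f(j+m),\qquad f\in\ell^2(\Z/p^k\Z),
\]
defines a unitary representation of the subgroup where $y\in p^{-k}\Z$. Set $\pi_k=1$ off this subgroup. As these subgroups increase to $G_p$, we obtain a $\|\cdot\|_\infty$-almost homomorphism. It has $\pi_k(b)=1$ and $\pi_k(b')=e^{2\pi i/p}1$, so it is not perturbable.

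The characters of $R^2$ that factor through some $(R/qR)^2$ are periodic. They form a subgroup of the dual that separates the points of $R^2$, so they are dense. If $O$ is a finite $\widehat\alpha$-orbit, then $G_p$ acts on $\ell^2(O)$, with $R^2$ acting diagonally and $t$ permuting the basis. Taking traces in Lemma \ref{lem:key}(1) shows that
\[
\int\chi(0,1)\,d\mu(\chi)=\int\chi(1/p,1)\,d\mu(\chi)
\]
for the uniform measure $\mu$ on $O$. This identity passes to convex combinations and weak* limits. But the Haar measure of the annihilator of $\Z^2$ is invariant, and for it the two sides are $1$ and $0$.
\end{proof}

\subsection{Finitely generated examples}

Let $E_{ij}$ denote the matrix units and put $e_{ij}(x)=1+xE_{ij}$. Recall that $[e_{ij}(x),e_{jl}(y)]=e_{il}(xy)$ for $i<j<l$.

\begin{definition}\label{def:Gamma}
Let $r,s\ge1$ and $d=r+s+2$. Put $I=\{2,\dots,r+1\}$ and $J=\{r+2,\dots,d-1\}$. Define two groups of upper triangular $d\times d$ matrices.
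\begin{itemize}
\item $A$ consists of those with entries in $R$ and diagonal entries in $p^{\Z}$ that agree with the identity outside the positions $(\{1\}\cup I)\times(I\cup\{d\})$.
\item $B$ consists of those with entries in $\Z$ and diagonal entries $1$ that agree with the identity outside the positions $(\{1\}\cup J)\times(J\cup\{d\})$.
\end{itemize}
For $a\in A$ and $u\in B$ we have $(a-1)(u-1)=0=(u-1)(a-1)$. So $A$ and $B$ commute, and $\Gamma_{r,s}=AB$ is a subgroup of $\GL(d,R)$ in which $B$ is normal. The elements $z(x)=e_{1d}(x)\in A$, for $x\in R$, are central in $\Gamma_{r,s}$, and
\begin{equation}\label{eq:meet}
A\cap B=z(\Z).
\end{equation}
\end{definition}

The groups used for Theorem \ref{thm:A} with $c=3$ and for Theorem \ref{thm:B} are, respectively,
\[
\Gamma_{1,2}=\begin{bmatrix}
1&R&\Z&\Z&R\\ &p^{\Z}&0&0&R\\ &&1&\Z&\Z\\ &&&1&\Z\\ &&&&1
\end{bmatrix}
\qquad\text{and}\qquad
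\Gamma_{2,1}=\begin{bmatrix}
1&R&R&\Z&R\\ &p^{\Z}&R&0&R\\ &&p^{\Z}&0&R\\ &&&1&\Z\\ &&&&1
\end{bmatrix}.
\]

\begin{theorem}\label{thm:main}
The group $\Gamma=\Gamma_{r,s}$ is residually finite and not operator-HS-stable. Different primes $p$ give non-isomorphic groups.
\end{theorem}

\begin{proof}
Reduction modulo integers prime to $p$ shows that $\Gamma$ is residually finite. Since $z(x)=[e_{12}(x),e_{2d}(1)]$, Lemma \ref{lem:key} applies with $t=e_{1,d-1}(1)$ and $b=e_{d-1,d}(1)$. Note that $b\in B$.

For $k\ge1$ put $q=pk+1$ and $\lambda_k=e^{2\pi ik/q}$, so that $\lambda_k\to e^{2\pi i/p}$. Reducing $A$ modulo $q$ gives a finite group in which $z(1/p)$ is central of order $q$. In the regular representation of this finite group, $\lambda_k$ is therefore an eigenvalue of $z(1/p)$, and its eigenspace is invariant. Restricting to the eigenspace gives a homomorphism
\[
\rho_k:A\to U(n_k)\qquad\text{with}\qquad\rho_k(z(1/p))=\lambda_k1.
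\]
For each $g\in\Gamma$ choose $a_g\in A\cap gB$, taking $a_b=1$ and $a_{b'}=z(1/p)$. Define
\[
\pi_k(g)=\rho_k(a_g).
\]
Given $g,h\in\Gamma$, the element $a_ga_ha_{gh}^{-1}$ of $A$ is trivial in $\Gamma/B$. By \eqref{eq:meet} it equals $z(m)$ for an integer $m$, which does not depend on $k$. Hence
\[
\|\pi_k(g)\pi_k(h)-\pi_k(gh)\|_\infty=\|\rho_k(z(m))-1\|_\infty=|\lambda_k^{pm}-1|\longrightarrow0 .
\]
Since $\pi_k(b)=1$ and $\pi_k(b')=\lambda_k1$, Lemma \ref{lem:key}(2) shows that this almost homomorphism is not perturbable.

Finally, a central element $g\in\Gamma$ commutes with $E_{1j}$ and $E_{jd}$ for $1<j<d$. This forces the $j$th row and the $j$th column of $g$ to be those of the identity. So the center of $\Gamma$ is $z(R)\cong R$. It determines $p$, which is the only prime $\ell$ with $\ell R=R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Take $\Gamma=\Gamma_{1,c-1}$. Then $B$ is a copy of the group of all upper unitriangular $(c+1)\times(c+1)$ integer matrices, which is finitely generated and nilpotent of class $c$. Also $A=H\rtimes\langle\delta\rangle$, where $\delta=\operatorname{diag}(1,p,1,\dots,1)$ and $H=\langle e_{12}(R),e_{2d}(R)\rangle$ is the Heisenberg group over $R$, of class $2$.

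The conjugates of $e_{12}(1)$ and $e_{2d}(1)$ by powers of $\delta$ are the matrices $e_{12}(p^n)$ and $e_{2d}(p^n)$ for $n\in\Z$, and these generate $H$. So $A$ is finitely generated, and hence so is $\Gamma$. The homomorphism $g\mapsto g_{22}$ has kernel $N=HB$ and gives a splitting $\Gamma=N\rtimes\langle\delta\rangle$. Since $N$ contains $B$ and is a quotient of $H\times B$, it is nilpotent of class exactly $c$. Now apply Theorem \ref{thm:main} and let $p$ vary.
\end{proof}

\subsection{Finitely presented examples}

We use the theorem of Abels \cite{Abe79} that the group of upper triangular $4\times4$ matrices over $\Z[1/p]$ with diagonal $(1,p^m,p^n,1)$, $m,n\in\Z$, is finitely presented.

\begin{proof}[Proof of Theorem \ref{thm:B}]
Take $\Gamma=\Gamma_{2,1}\le\GL(5,\Q)$, which is triangular and hence solvable. Here $A$ is Abels' group and $B$ is the integer Heisenberg group, so $A\times B$ is finitely presented. By \eqref{eq:meet}, the kernel of the multiplication map $A\times B\to\Gamma$ is generated by the single element $(z(1),z(-1))$. Thus $\Gamma$ is finitely presented.

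Theorem \ref{thm:main} gives the rest, because a finitely presented locally HS-stable group is HS-stable \cite[Lemma 3.11]{FGS}. Indeed, let $(\sigma_k)$ be as in the definition of local HS-stability. For large $k$ the values of $\sigma_k$ on the generators satisfy the finitely many relations. The homomorphisms so defined agree with $\sigma_k$ at any given element once $k$ is large.
\end{proof}

\begin{remark}
Lemma \ref{lem:key}(1) implies that
\[
\|\sigma(z(x))-1\|_2=\|\sigma(z(x)b)-\sigma(b)\|_2\le2\|\sigma(b)-1\|_2
\]
for every finite-dimensional unitary representation $\sigma$ and every $x\in R$. For $G_p$ this is a quantitative form of the statement about limits of finite-dimensional traces in \cite[Theorem 2.8]{Eck25}.
\end{remark}

\begin{remark}
Our witnesses for Theorems \ref{thm:A} and \ref{thm:B} are not the groups $K_p$ and $\tilde G_p$ used in \cite{Eck25}. We do not claim an elementary construction of operator norm almost homomorphisms for those particular groups, or in the generality of \cite[Theorem 2.14]{Eck25}, which concerns arbitrary amenable groups.
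\end{remark}

\end{document}
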